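\documentclass{amsart}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 4}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exa}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Fox reimbedding of Bing submanifolds]
{A short proof that Bing submanifolds admit Fox reimbeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected orientable $3$-manifold, and let $Y$ be a
compact connected $3$-submanifold into which every knot of $M$ can be
isotoped. Nakamura proved that $Y$ is homeomorphic to the exterior of a union
of handlebodies in $M$. We give a short proof from textbook results. It needs
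neither characteristic knots nor estimates of Heegaard genus, and rests on the
observation that disk surgery on a surface does not raise the ranks of the
fundamental groups of its complementary regions.
\end{abstract}

\maketitle

\section{Introduction} \label{Introduction}

The purpose of this paper is to give a short proof of a theorem of Nakamura
\cite{Nakamura} that unifies two classical results, one due to Fox and the
other to Bing.

\begin{thm}[\cite{Fox}] \label{Fox}
A compact connected $3$-submanifold of $S^3$ is homeomorphic to the exterior
of a union of handlebodies in $S^3$.
\end{thm}

\begin{thm}[\cite{Bing}] \label{Bing}
A closed connected $3$-manifold in which each knot lies in a $3$-ball is
homeomorphic to $S^3$.
\end{thm}

Scharlemann and Thompson \cite{ST} proved a version of Fox's theorem for
irreducible non-Haken manifolds. Bing's theorem has a short proof due to Rieck
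\cite{Rieck}. It was extended from balls to solid tori by Hass and Thompson
\cite{HT}, and to all handlebodies by Kobayashi and Nishi \cite{KN}. Nakamura
placed Theorems~\ref{Fox} and~\ref{Bing} and these two extensions in the
following framework.

\begin{defn}
Let $Y$ be a compact connected $3$-submanifold of a closed connected
orientable $3$-manifold $M$. We call $Y$ a \emph{Fox submanifold} if every
component of $\overline{M-Y}$ is a handlebody, and a \emph{Bing submanifold}
if every knot in $M$ is isotopic to a knot in $Y$. A \emph{Fox reimbedding} of
$Y$ is an embedding $Y \to M$ onto a Fox submanifold.
\end{defn}

\begin{thm}[\cite{Nakamura}] \label{main}
Let $M$ be a closed connected orientable $3$-manifold. Each Bing submanifold
of $M$ has a Fox reimbedding. Consequently, the compact connected
$3$-manifolds that embed in $M$ as Bing submanifolds are exactly those that
embed as Fox submanifolds.
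\end{thm}

The only earlier proof that we know is the original one. It starts from a
theorem of Kobayashi and Nishi \cite[Theorem 5.1]{KN}, which supplies knots of
large tunnel number whose exteriors contain no essential closed surface of
small genus. It then compresses $\partial Y$ and reimbeds $Y$, in an induction
with four cases followed by a second induction on the number of boundary
components. The process is controlled by the amalgamated Heegaard genus. This
invariant is estimated after each compression by a generalized
Haken--Casson--Gordon lemma \cite{HS}, and again after the intermediate
reimbeddings.

We use none of these tools. We modify $Y$ by isotopies and disk surgeries
until it contains a Heegaard surface $\Sigma$, and only then construct the
reimbedding. The Bing property is applied to a single curve $c$ on $\Sigma$,
which we build by Dehn twists. Because $c$ is far from all meridians,
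$\partial Y$ can be moved off $\Sigma$. The remaining question is on which
side of $\partial Y$ the surface $\Sigma$ ends up, and this is decided by
counting generators. Surgeries never raise the number of generators needed for
the fundamental group of a region, whereas a region on the wrong side would
need too many. This use of rank in place of Heegaard genus is the main new
point. The other steps adapt known techniques, which are credited and proved
where they occur.

\subsection*{Outline}

The standard facts that we assume are listed in \S\ref{Preliminaries}. In
\S\ref{Disk Surgeries} we show how disk surgeries lead to a Fox reimbedding.
In \S\ref{Distant Knots} we construct the curve $c$ and study surfaces
disjoint from it. Theorem~\ref{main} is deduced in \S\ref{Main Theorem}.

\section{Preliminaries} \label{Preliminaries}

\subsection{Conventions and Notations}

As in \cite{Nakamura}, everything is piecewise-linear and all $3$-manifolds
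are orientable. We fix a closed connected $3$-manifold $M$. A
\emph{submanifold} is compact and $3$-dimensional, but need not be connected.
Isotopies are ambient, and a $3$-ball counts as a handlebody. The \emph{rank}
of a connected manifold is the least number of generators of its fundamental
group.

We use three classical facts \cite{HempelBook}. First, $M$ has a Heegaard
splitting. Second, a $2$-sphere in a handlebody bounds a ball, and a
$2$-sphere in $S^3$ bounds a ball on each side (Alexander's theorem). Third,
if some component of a closed orientable surface $F$ in a $3$-manifold is not
$\pi_1$-injective, then there is a disk $D$ such that $D \cap F=\partial D$ is
essential in $F$ (the loop theorem).

\subsection{Curves and Meridians}

Let $M=V \cup_\Sigma W$ be a Heegaard splitting of genus at least two. A
\emph{curve} is an essential simple closed curve on $\Sigma$, usually taken up
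to isotopy. A \emph{meridian} is a curve that bounds a disk in $V$ or in $W$.
We write $i(x,z)$ for the geometric intersection number. The \emph{curve
graph} has the curves as vertices, with an edge joining distinct curves $x,z$
when $i(x,z)=0$. Let $B_n(x)$ be the closed ball of radius $n$ about $x$ in
this graph, and let $d(x)$ be the distance from $x$ to the set of meridians.

\subsection{Dehn Twists}

Let $T_a$ denote the Dehn twist about $a$. If $a_1,\dots,a_s$ are disjoint
curves and $T=T_{a_1}^{k_1}\cdots T_{a_s}^{k_s}$ with all $k_j>0$, then for
all curves $x,z$ we have \cite[Proposition 3.4]{FM}
\begin{equation} \label{twist}
\Big|\, i(Tx,z)-\sum_j k_j\, i(x,a_j)\, i(a_j,z) \Big| \leq i(x,z).
\end{equation}
The following consequence is standard; compare \cite[Proposition 3.5]{FM}.

\begin{lem} \label{filling}
Suppose that $i(a,p)>0$ for every curve $p$ of some pants decomposition. Then
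there is a curve $b$ such that $\ell(x):=i(x,a)+i(x,b)$ satisfies $\ell(x)>0$
and $i(x,z) \leq \ell(x)\ell(z)$ for all curves $x,z$.
\end{lem}

\begin{proof}
Let $b$ be the image of $a$ under the product of the twists about the pants
curves. If $\ell(x)=0$, then by \eqref{twist} the curve $x$ misses every pants
curve. It is therefore one of them, contrary to $i(x,a)=0$. So $\ell>0$, and
$a$ and $b$, in minimal position, cut $\Sigma$ into disks. Choose $x$ and $z$
in general position and meeting both $a$ and $b$ minimally, for instance by
perturbing hyperbolic geodesics. Then $a \cup b$ cuts them into $\ell(x)$ and
$\ell(z)$ arcs. After straightening these arcs in the disks, any two meet at
most once.
\end{proof}

\section{Disk Surgeries} \label{Disk Surgeries}

Let $Y \subset M$ be a submanifold, and let $D$ be a disk properly embedded in
$Y$ or in $\overline{M-Y}$. We allow $\partial D$ to be trivial in
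$\partial Y$. \emph{Surgery along $D$} removes a regular neighborhood of $D$
from $Y$ in the first case, and adds one to $Y$ in the second. A \emph{move}
is a surgery or an isotopy. In this section we show that it suffices to
enclose a Heegaard surface in $Y$ by moves.

\subsection{Properties}

A \emph{region} of $Y$ is a component of $Y$ or of $\overline{M-Y}$.

\begin{lem} \label{moves}
Let $Y'$ be obtained from $Y$ by finitely many moves.
\begin{enumerate}
\item If all regions of $Y$ have rank at most $r$, so do all regions of $Y'$.
\item If all components of $\partial Y$ have genus at most $g$, so do all
components of $\partial Y'$.
\item If each component of $\partial Y'$ separates $M$, so does each component
of $\partial Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a single surgery. One region receives a $2$-handle, which replaces
its group by a quotient. Another region is cut along a disk, and the groups of
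the resulting pieces are free factors, hence also quotients, of its group. The
other regions are unchanged. This proves (1). One component of $\partial Y$ is
replaced by one or two surfaces of no greater genus, whose union is homologous
to it. This proves (2). It also proves (3), since a closed connected surface
separates $M$ exactly when it vanishes in $H_2(M;\Z/2)$.
\end{proof}

\subsection{Reimbedding}

Compressing the boundary and then restoring the handles in an unknotted way is
Fox's method; see also \cite[\S3]{ST} and \cite[\S5]{Nakamura}. We shorten it
by letting both the submanifold and the ambient manifold be disconnected.

\begin{prop} \label{reimbedding}
Let $Y \subset M$ be a connected submanifold. If finitely many moves turn $Y$
into a submanifold $Y'$ whose interior contains a Heegaard surface $\Sigma$ of
$M$, then $Y$ has a Fox reimbedding.
\end{prop}

\begin{proof}
The two sides of $\Sigma$ have free fundamental groups, so a component of
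$\partial Y'$ of positive genus is not $\pi_1$-injective in $M-\Sigma$. While
such a component exists, the loop theorem gives a surgery, away from $\Sigma$,
that lowers the sum of the squares of the genera of the boundary components.
Hence there is a sequence $Y=Y_0,Y_1,\dots,Y_n$, each term obtained from the
previous one by a move, such that $\Sigma \subset \Int Y_n$ and $\partial Y_n$
consists of spheres. Each of these spheres bounds a ball disjoint from
$\Sigma$. By Lemma~\ref{moves}(3), each component of each $\partial Y_k$
separates $M$.

Call a compact $3$-manifold \emph{good} if one can glue a handlebody to each
of its boundary components so as to obtain the disjoint union of $M$ and some
number, possibly zero, of $3$-spheres. The component of $Y_n$ containing
$\Sigma$ is $M$ with some balls removed. Any other component lies in a
handlebody, so it embeds in $S^3$ and is $S^3$ with some balls removed. Thus
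$Y_n$ is good.

Suppose that $Y_{k+1}$ is good, and let $H$ be the union of the handlebodies
glued to it. We show that $Y_k$ is good. We may assume that the move is a
surgery, so $Y_k$ is recovered from $Y_{k+1}$ by removing a $2$-handle or by
attaching a $1$-handle.

\begin{case}
\emph{A $2$-handle is removed.} This handle is attached to $H$ as a
$1$-handle. Its union with $H$ is again a union of handlebodies, and this
union is the exterior of $Y_k$ in $Y_{k+1} \cup H$.
\end{case}

\begin{case}
\emph{A $1$-handle joins two different components of $Y_{k+1}$.} Its feet lie
on two handlebodies in different components of $Y_{k+1} \cup H$. Glue the
boundary connected sum of these handlebodies to $Y_k$, along with the rest of
$H$. This replaces the two closed components by their connected sum, and at
least one of the summands is $S^3$.
\end{case}

\begin{case}
\emph{A $1$-handle has both feet on one component of $Y_{k+1}$.} The feet lie
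on the same component of $\partial Y_{k+1}$. Otherwise the core of the handle
and an arc in $Y_{k+1}$ would form a loop crossing a separating surface
exactly once. Join the feet by a $\partial$-parallel arc in the handlebody
glued there, and transfer a neighborhood of this arc from $H$ to $Y_{k+1}$.
What remains of $H$ is a union of handlebodies. The enlarged $Y_{k+1}$ is
homeomorphic to $Y_k$, as both are orientable and arise by attaching a
$1$-handle at the same feet.
\end{case}

By descending induction, $Y$ is good. As $Y$ is connected, the closed manifold
obtained from it is homeomorphic to $M$, and this gives a Fox reimbedding.
\end{proof}

\section{Distant Knots} \label{Distant Knots}

In this section we construct a curve $c$ on a Heegaard surface such that
$d(c)$ is large and $\pi_1(M-c)$ has a finite quotient that needs many
generators. We then show that surfaces of small genus disjoint from $c$ can be
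moved off the Heegaard surface.

\subsection{Existence}

Curves far from all meridians are well known to exist
\cite{Kobayashi,Hempel,LM}; the usual arguments use measured laminations. We
give a direct construction, which also controls homology. In this subsection
$M=V \cup_\Sigma W$ has positive even genus.

A \emph{cone} is a set of curves $x$ defined by finitely many strict
inequalities of the form $\sum_j \lambda_j\, i(x,z_j)>0$, with fixed curves
$z_j$ and real numbers $\lambda_j$. Homeomorphic images and finite
intersections of cones are cones.

\begin{lem} \label{attraction}
Let $U$ be a cone containing $a$. Let $\Omega$ be a set of curves $x$ with
$i(x,a)>0$, on which $i(x,z)/i(x,a)$ is bounded for each fixed curve $z$. Then
$T_a^k\Omega \subset U$ for all large $k$.
\end{lem}

\begin{proof}
By \eqref{twist}, the ratio $i(T_a^kx,z)/\big(k\,i(x,a)\big)$ tends to
$i(a,z)$ uniformly on $\Omega$. Apply this to the finitely many curves $z$
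that define $U$.
\end{proof}

The next lemma is a weak form of Masur's theorem that meridians are nowhere
dense among projective measured foliations \cite{Masur}. Its first step is the
usual wave argument, as in \cite[\S2]{MMS}.

\begin{lem} \label{cone}
There is a non-empty cone $U$ containing no meridian, each of whose members
has positive intersection number with every curve of some pants decomposition.
\end{lem}

\begin{proof}
Write $V=R \times [0,1]$, where $R$ is an orientable surface with one boundary
component, and cut $R$ into hexagons along disjoint arcs. The vertical disks
over these arcs meet $\Sigma$ in a pants decomposition $\mathcal{P}$. Let
$U_V$ be the cone defined by
\[
i(x,p)<i(x,p')+i(x,p''),
\]
where $p,p',p''$ are the cuffs of any one pair of pants, in any order. These
inequalities force $i(x,p)>0$ for all $p \in \mathcal{P}$. The curve
$a_V:=\partial R \times \{1/2\}$ meets each $p$ twice, and forms no bigons
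because each of its arcs joins different cuffs. So $a_V \in U_V$. Moreover
$a_V$ meets every meridian of $V$, since both components of $\Sigma-a_V$ are
$\pi_1$-injective in $V$.

Suppose that $x \in U_V$ bounds a disk in $V$, and put $x$ in minimal position
with $\mathcal{P}$. Among the arcs in which this disk meets the vertical
disks, an outermost one cuts off a subarc of $x$ that lies in a pair of pants
and has both ends on one cuff $p$. This subarc separates the other cuffs $p'$
and $p''$. Hence every arc of $x$ in these pants that starts on $p'$ or $p''$
ends on $p$, contradicting the inequality above. So $U_V$ contains no meridian
of $V$. Define $U_W$ and $a_W$ from $W$ in the same way.

If $U_V$ contains no meridian of $W$, put $U=U_V$. Otherwise let $w \in U_V$
be such a meridian. As $i(a_W,w)>0$, Lemma~\ref{attraction} gives a $k$ with
$T_w^ka_W \in U_V$. The twist $T_w$ extends over $W$, so $T_w^kU_W$ contains
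no meridian of $W$. Put $U=U_V \cap T_w^kU_W$; this cone contains $T_w^ka_W$.
\end{proof}

We now use the ping-pong sets familiar from the study of free groups generated
by two Dehn twists \cite[\S3.5]{FM}.

\begin{lem} \label{distance}
For every curve $c_0$ and every $n \geq 0$, there is a homeomorphism $\phi$ of
$\Sigma$ that acts trivially on $H_1(\Sigma;\Z/3)$ and satisfies
$d(\phi c_0)>n$.
\end{lem}

\begin{proof}
Take $U$ from Lemma~\ref{cone}, a curve $a \in U$, and $b,\ell$ from
Lemma~\ref{filling}. Every curve lies in at least one of the sets
\[
\Omega_a:=\{x : \ell(x) \leq 2\,i(x,a)\}, \qquad
\Omega_b:=\{x : \ell(x) \leq 2\,i(x,b)\}.
\]
For $x \in \Omega_a$ and any curve $z$, Lemma~\ref{filling} gives $i(x,a)>0$
and
\begin{equation} \label{ratio}
i(x,z) \leq 2\, i(x,a)\,\ell(z).
\end{equation}
If in addition $i(T_a^6x,z)=0$, then $6\,i(x,a)\,i(a,z) \leq i(x,z)$ by
\eqref{twist}. So $i(z,a) \leq \ell(z)/3$, and $z \in \Omega_b$. Therefore
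\[
B_j(x) \subset \Omega_a \quad \Longrightarrow \quad
B_{j+1}(T_a^6x) \subset \Omega_b,
\]
and the same holds with $a$ and $b$ exchanged. Starting from
$B_0(c_0)=\{c_0\}$ and applying $T_a^6$ and $T_b^6$ alternately, we reach a
curve $c_1$ with $B_n(c_1) \subset \Omega_a$. By \eqref{ratio} and
Lemma~\ref{attraction}, $B_n(T_a^{3k}c_1) \subset U$ for large $k$, and so
$d(T_a^{3k}c_1)>n$. All the exponents used are multiples of $3$, so the
composite map acts trivially on $H_1(\Sigma;\Z/3)$.
\end{proof}

\subsection{Rank}

A \emph{push-off} of a curve $c \subset \Sigma$ is a knot obtained by pushing
$c$ into $\Int W$ along a collar of $\Sigma$. The homomorphism in the next
proof is a form of Fox's $3$-colorings, the classical means of bounding the
rank of a knot group from below.

\begin{prop} \label{knot}
For any integers $n,r \geq 0$, there are a Heegaard splitting
$M=V \cup_\Sigma W$ and a curve $c \subset \Sigma$ such that
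\begin{enumerate}
\item $d(c)>n$; and
\item if $K$ is a push-off of $c$, then every connected submanifold $X$ with
$\Sigma \subset X \subset M-K$ has rank greater than $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=2r+1$. Stabilize a Heegaard splitting at least $2m$ times, so that its
genus is even. From $2m$ different stabilizations, take oriented meridians
$u_1,\dots,u_m$ of $V$ and $v_1,\dots,v_m$ of $W$. These curves are disjoint,
and their union does not separate $\Sigma$. Slide $u_j$ over $v_j$ to obtain
$x_j$, and then slide $v_j$ over $x_j$ to obtain $y_j$, with signs chosen so
that in homology
\begin{equation} \label{classes}
x_j=u_j+v_j, \qquad y_j=u_j+2v_j.
\end{equation}
The new curves are again disjoint with connected complement. So some
separating curve $c_0$ has all the $x_j$ on one side and all the $y_j$ on the
other. Take $\phi$ from Lemma~\ref{distance}, put $c=\phi c_0$, and replace
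$x_j,y_j$ by their images under $\phi$. Then (1) holds, and \eqref{classes}
remains true modulo $3$. Let $\Sigma_+$ and $\Sigma_-$ be the components of
$\Sigma-c$ containing the $x_j$ and the $y_j$ respectively.

Let $A=(\Z/3)^m$. Algebraic intersection with the disks bounded by the $u_j$
and by the $v_j$ defines homomorphisms $\alpha:\pi_1(V) \to A$ and
$\beta:\pi_1(W) \to A$. On a loop $z$ in $\Sigma$ they are given by
$\alpha(z)=(z \cdot u_j)_j$ and $\beta(z)=(z \cdot v_j)_j$. In particular
$\alpha$ is onto. A loop in $\Sigma_+$ misses every $y_j$, and a loop in
$\Sigma_-$ misses every $x_j$. Hence \eqref{classes} gives
\[
\alpha=\beta \ \text{ on } \pi_1(\Sigma_+), \qquad
\alpha=-\beta \ \text{ on } \pi_1(\Sigma_-).
\]

The space $M-c$ consists of $V-c$ and $W-c$ glued along $\Sigma_+$ and
$\Sigma_-$. By van Kampen's theorem, $\pi_1(M-c)$ is obtained from
$\pi_1(V)*\pi_1(W)*\langle t \rangle$ by imposing $z_V=z_W$ for
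$z \in \pi_1(\Sigma_+)$ and $t z_V t^{-1}=z_W$ for $z \in \pi_1(\Sigma_-)$.
Here $z_V$ and $z_W$ are the images of $z$ on the two sides. Thus $\alpha$ and
$\beta$ extend to a homomorphism
\[
\rho:\pi_1(M-c) \to A \rtimes \{\pm 1\}, \qquad \rho(t)=(0,-1).
\]

An isotopy along a collar carries $K$ to $c$, and carries $\Sigma$ to a
parallel surface in $\Int V$, whose fundamental group maps onto $\pi_1(V)$.
So we may regard $\rho$ as defined on $\pi_1(M-K)$, and then it maps
$\pi_1(\Sigma)$ onto $A$. If $X$ is as in (2), the image of $\pi_1(X)$
therefore contains $A$, with index at most two. A subgroup of index at most
two in a group with $r$ generators is generated by $2r$ elements. Since $A$
needs $2r+1$ generators, $X$ has rank greater than $r$.
\end{proof}

\subsection{Surfaces in the Exterior}

A $\partial$-compression raises the Euler characteristic of a surface by one,
and moves its boundary by at most one step in the curve graph. This is the
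idea behind Hartshorn's bound on the distance of a Heegaard splitting
\cite{Hartshorn}; see also \cite{BS}. Since we are free to perform surgeries,
we can use it with no assumption of incompressibility or irreducibility.

\begin{prop} \label{clearing}
Let $M=V \cup_\Sigma W$ be a Heegaard splitting of genus at least two, and let
$Y$ be a submanifold whose boundary components have genus at most $g$. Suppose
that $\Int Y$ contains a curve $c \subset \Sigma$ with $d(c)>2g+1$. Then
$\partial Y$ can be made disjoint from $\Sigma$ by finitely many moves
supported in any given neighborhood of $V$.
\end{prop}

\begin{proof}
Let $F$ denote the boundary of the current submanifold. Fix a disk
$\Delta \subset V$ bounded by a meridian, and keep $F$ in general position
with $\Sigma$ and $\Delta$. For a circle $x$ of $F \cap \Sigma$, let $P_x$ be
the component of $F \cap V$ containing it.

If some circle of $F \cap \Sigma$ is trivial in $\Sigma$, perform surgery
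along an innermost disk in $\Sigma$. This deletes one circle from
$F \cap \Sigma$ and caps off the corresponding boundary component of
$F \cap V$. By \emph{cleaning} we mean repeating this until no trivial circle
is left.

Begin by cleaning. Each remaining circle $x$ misses $c$, so $d(x)>2g$. In
particular $x$ is not a meridian, and no component of $F \cap V$ or $F \cap W$
is a disk. So $\Sigma$ cuts the component of $F$ containing $x$ into pieces
with $\chi \leq 0$. That component has genus at most $g$ by
Lemma~\ref{moves}(2), whence $\chi(P_x) \geq 2-2g$. We have arranged that
\begin{equation} \label{invariant}
\text{each circle $x$ of $F \cap \Sigma$ is essential in $\Sigma$, and }
d(x)+\chi(P_x) \geq 2.
\end{equation}
It now suffices to show that, whenever \eqref{invariant} holds and
$F \cap \Sigma \neq \varnothing$, we can reduce the number of points of
$F \cap \partial\Delta$ while keeping \eqref{invariant}.

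No $P_x$ is a disk, since that would give $d(x)+\chi(P_x)=1$. So every circle
$x$ has $\chi(P_x) \leq 0$ and $d(x) \geq 2$, and therefore meets
$\partial\Delta$. Remove the closed components of $F \cap \Delta$ by surgeries
along innermost subdisks of $\Delta$. Such a surgery leaves $F \cap \Sigma$
unchanged. It adds $2$ to the Euler characteristic of a component of
$F \cap V$, and may then split off a connected surface, which has
$\chi \leq 2$. So no $\chi(P_x)$ decreases, and \eqref{invariant} persists.

Let $\gamma$ be an arc of $F \cap \Delta$ that is outermost in $\Delta$. Let
$x$ be a circle containing an end of $\gamma$, and put $P=P_x$. Isotope
$\gamma$ across its outermost subdisk and slightly into $W$, and then clean.
This removes at least two points from $F \cap \partial\Delta$. The isotopy has
the effect of cutting $P$ along $\gamma$. On $\Sigma$ it is a band move that
turns one circle into two or two circles into one, and up to isotopy these
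three circles bound a pair of pants.

Cleaning only caps off boundary circles. So it remains to check that
$d(x')+\chi(P') \geq 2$ whenever $P'$ is a component of the cut surface and
$x'$ is a circle of $\partial P'$ that is essential in $\Sigma$. We have
$i(x',x)=0$, and so $d(x') \geq d(x)-1$. This settles the case
$\chi(P')>\chi(P)$. Otherwise, since the cut surface has Euler characteristic
$\chi(P)+1$, it consists of $P'$ and a disk $D$, and $\chi(P')=\chi(P)$. In
this case $x$ has split into $\partial D$ and a circle of $\partial P'$. The
circle $\partial D$ can be made disjoint from $x$, and $d(x) \geq 2$, so it is
not a meridian. Hence it is trivial in $\Sigma$, and the other new circle is
isotopic to $x$. Thus $x'$ is isotopic to a circle of $\partial P$, and the
required inequality is inherited from $P$.

Every move above can be performed arbitrarily close to $V$.
\end{proof}

\section{Main Theorem and Examples} \label{Main Theorem}

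We now combine the three propositions, and then record some consequences.

\subsection{Main Theorem}

The genus and rank bounds depend only on the isotopy class of the submanifold,
so they can be fixed before the knot is chosen.

\begin{mainthm}
Let $M$ be a closed connected orientable $3$-manifold. Each Bing submanifold
of $M$ has a Fox reimbedding. Consequently, the compact connected
$3$-manifolds that embed in $M$ as Bing submanifolds are exactly those that
embed as Fox submanifolds.
\end{mainthm}

\begin{proof}
Let $Y$ be a Bing submanifold. Choose $g$ and $r$ so that all components of
$\partial Y$ have genus at most $g$ and all regions of $Y$ have rank at most
$r$. Take $M=V \cup_\Sigma W$ and $c$ from Proposition~\ref{knot}, with
$n=2g+1$. By the Bing property, we may isotope $Y$ so that $c \subset \Int Y$.
Then $\Int Y$ also contains a push-off $K$ of $c$.

By Proposition~\ref{clearing}, moves supported in $M-K$ turn $Y$ into a
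submanifold $Y'$ with $\partial Y' \cap \Sigma=\varnothing$. We still have
$K \subset \Int Y'$. Let $X$ be the region of $Y'$ that contains $\Sigma$. It
has rank at most $r$ by Lemma~\ref{moves}(1), so it meets $K$ by
Proposition~\ref{knot}(2). Hence $X$ is a component of $Y'$, and
$\Sigma \subset \Int Y'$. By Proposition~\ref{reimbedding}, $Y$ has a Fox
reimbedding.

Conversely, a Fox submanifold is a Bing submanifold, because any knot can be
isotoped off the spines of the complementary handlebodies and then out of
these handlebodies.
\end{proof}

\begin{rem}
Proposition~\ref{clearing} alone does not decide on which side $\Sigma$ lies.
For example, a thin solid torus around $c$ can be pushed entirely into $W$.
The rank bound is what excludes this outcome.
\end{rem}

\subsection{Special Cases}

Nakamura observed that Theorem~\ref{main} contains the following results. None
of them was used above, so our argument proves them as well, for orientable
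manifolds.

\begin{exa}
Every knot in $S^3$ can be shrunk into any given ball. So every non-empty
connected submanifold of $S^3$ is a Bing submanifold, and Theorem~\ref{Fox}
follows.
\end{exa}

\begin{exa}
A Fox reimbedding of a genus $g$ handlebody gives a genus $g$ Heegaard
splitting. So $M$ has such a splitting exactly when some genus $g$ handlebody
in $M$ is a Bing submanifold. This is Theorem~\ref{Bing} for $g=0$, the
theorem of \cite{HT} for $g=1$, and the theorem of \cite{KN} in general.
\end{exa}

\subsection{Knots vs. Graphs}

The proof also gives information about the original embedding.

\begin{coro}
If $Y$ is a Bing submanifold of $M$, then every finite graph in $M$, and in
particular every link, can be isotoped into $Y$.
\end{coro}

\begin{proof}
Let $Y'$ be as in the proof of Theorem~\ref{main}. A graph can be isotoped off
spines of $V$ and $W$, hence into a collar of $\Sigma$, and so into $Y'$. Now
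undo the moves one at a time. Undoing a surgery either enlarges the
submanifold or removes from it a neighborhood of a properly embedded arc. By
general position the graph can be isotoped off such a neighborhood within the
submanifold.
\end{proof}

\end{document}
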